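\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Necessary and sufficient conditions in the central limit theorem for functions of max-stable random fields on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Losses caused by spatial extremes are often modelled by integrals of $F(Z)$, where $Z$ is a stationary max-stable random field and $F$ is a measurable function. We determine when these integrals satisfy the central limit theorem. Under a moment condition weaker than the existence of a moment of order $2+\delta$, it suffices that $2-\theta$ be integrable, where $\theta$ is the pairwise extremal coefficient, and the limiting variance is then positive for every non-constant $F$. This condition is also necessary, unless $F$ lies in an explicit hyperplane which contains no non-constant monotone function. On that hyperplane, we show that no criterion based on bivariate distributions exists. We also characterize the fields for which every square-integrable $F$ is admissible, and we treat non-stationary fields and location-dependent functions. The results are illustrated on the Brown-Resnick and Smith random fields and in a risk assessment context.
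\end{abstract}

\section{Introduction}

Max-stable random fields are the limits of rescaled pointwise maxima of independent copies of a random field, which makes them the standard models for spatial extremes. If $Z$ describes a hazard and $F$ converts its intensity into a cost, the integral of $F(Z)$ over a region is the aggregated loss. A central limit theorem (CLT) for this integral describes how the risk diversifies as the region grows \citep{Koch17,Koch19}.

The general result on this question is Theorem 2 of \citet{KDR}, which builds on the mixing bounds and the lattice CLT of \citet{DEM}. It concerns simple, stationary and sample-continuous fields, and assumes that $F(Z(\bz))$ has a moment of order $2+\delta$, that the limiting variance is positive, and that a coefficient measuring the extremal dependence between two unit cubes at lag $\mathbf h$ is $O(\|\mathbf h\|^{-b})$ with
\begin{equation}\label{eq:old}
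b>d\max\{2,(2+\delta)/\delta\}.
\end{equation}
For special functions, one can use association instead, following \citet{Newman}. Thus \citet{Koch17} obtains the CLT for indicators of threshold exceedances when $2-\theta$ is integrable, $\theta$ being the pairwise extremal coefficient; see also \citet{BST}. \citet{Kampf} treats functions of locally bounded variation of associated fields, under a polynomial decay of the covariance of their variation. \citet{MORS} relate the integrability of $2-\theta$ to short range dependence, defined through the covariances of exceedance indicators. These results do not cover general measurable functions.

In this paper, we show that the integrability of $2-\theta$ is enough for all measurable functions satisfying a logarithmic strengthening of square-integrability. Sample-continuity is not needed, and positivity of the variance becomes a conclusion. The condition is also necessary whenever a linear functional $\kappa(F)$ is non-zero, as it is for non-constant monotone $F$. In terms of polynomial decay, \eqref{eq:old} is replaced with the optimal range $b>d$, and $\delta=0$ is allowed. By analogy with the theorem of \citet{BM} for Gaussian fields, one may hope that an integrable covariance always implies the CLT. For functions with a moment of order $2+\delta$, we prove that this is true if and only if $\kappa(F)\neq0$. We also allow non-stationary fields and location-dependent functions, two extensions proposed as future work by \citet{KDR}.

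Our tools are the chaos expansion of Poisson functionals \citep{LP} and the normal approximation bound of \citet{LPS}. The former was applied to max-stable vectors by \citet{CD}, and bounds of the latter type were applied to shot-noise excursions by \citet{LR}. We combine them with the homogeneity of the exponent measure, which turns the first chaos into a convolution. A by-product is the maximal correlation of an arbitrary bivariate max-stable vector. It was computed for the Marshall-Olkin family by \citet{BS}; see also \citet{CC} for another proof and related results on L\'evy processes.

Section \ref{sec:not} recalls what we need about Poisson functionals and max-stable fields. Section \ref{sec:main} states the results, Section \ref{sec:app} applies them to risk assessment and Section \ref{sec:conc} concludes. The proofs are gathered in the Appendix.

\section{Some notations and concepts}\label{sec:not}

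Points of $\R^d$ are written in bold, $\|\cdot\|$ is the Euclidean norm and $|V|$ is the Lebesgue measure of $V$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Brief introduction to Poisson functionals}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\mu$, and let $\Phi=\Phi(\eta)$ and $\Phi'=\Phi'(\eta)$ be square-integrable. Write $D_\xi\Phi=\Phi(\eta+\delta_\xi)-\Phi(\eta)$, and define the kernels $K_k\Phi(\xi_1,\dots,\xi_k)=\E[D_{\xi_1}\cdots D_{\xi_k}\Phi]$. By \citet{LP},
\begin{equation}\label{eq:fock}
\Phi=\E[\Phi]+\sum_{k\ge1}\frac{I_k(K_k\Phi)}{k!},\qquad
\Cov(\Phi,\Phi')=\sum_{k\ge1}\frac1{k!}\int K_k\Phi\,K_k\Phi'\dd\mu^k,
\end{equation}
where $I_k$ is the multiple Wiener-It\^o integral. For a measurable set $B$, let $\Phi^B$ be the conditional expectation of $\Phi$ given the restriction of $\eta$ to $B$. Its kernels are $\I_{B^k}K_k\Phi$, and the Poincar\'e inequality, applied conditionally, gives
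\begin{equation}\label{eq:poinc}
\E[(\Phi-\Phi^B)^2]\le\int_{B^c}\E[(D_\xi\Phi)^2]\,\mu(\mathrm d\xi).
\end{equation}
The next statement is Theorem 1.1 of \citet{LPS}, combined with the Cauchy-Schwarz inequality.

\begin{theorem}\label{th:LPS}
Let $\Var(\Phi)=v>0$, $\|D_\xi\Phi\|_{L^4}\le d_1(\xi)$ and $\|D_\xi D_{\xi'}\Phi\|_{L^4}\le d_2(\xi,\xi')$, with $d_1\in L^2(\mu)$. Set $\Gamma_3=\int d_1^3\dd\mu$ and
\[
\Gamma_1=\int\Big(\int d_1(\xi)d_2(\xi,\xi')\mu(\mathrm d\xi)\Big)^2\mu(\mathrm d\xi'),\qquad
\Gamma_2=\int\Big(\int d_2(\xi,\xi')^2\mu(\mathrm d\xi)\Big)^2\mu(\mathrm d\xi').
\]
Then the Wasserstein distance between the law of $(\Phi-\E[\Phi])/\sqrt v$ and $\mathcal N(0,1)$ is at most $C\{(\sqrt{\Gamma_1}+\sqrt{\Gamma_2})/v+\Gamma_3/v^{3/2}\}$, where $C$ is an absolute constant.
\end{theorem}

\subsection{Brief introduction to max-stable random fields}

In this paper, a \emph{simple max-stable random field} is a field of the form
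\begin{equation}\label{eq:spec}
Z(\x)=\sup_{i\ge1}Y_i(\x)/s_i,\qquad\x\in\R^d,
\end{equation}
where the $s_i$ are the points of a unit rate Poisson process on $(0,\infty)$ and, independently, the $Y_i$ are independent copies of a jointly measurable field $Y\ge0$ with $\E[Y(\x)]=1$. All sample-continuous max-stable fields with standard Fr\'echet margins have such a representation \citep{dH,GHV}. We use two dependence coefficients:
\[
\chi(\x,\y)=2-\theta(\{\x,\y\})=\E[\min\{Y(\x),Y(\y)\}],\qquad
\rho(\x,\y)=\E\big[\sqrt{Y(\x)Y(\y)}\big].
\]
Since $ab=\min\{a,b\}\max\{a,b\}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:chirho}
\chi\le\rho\le1,\qquad\rho^2\le2\chi.
\end{equation}
For stationary fields, we write $\chi(\x)=\chi(\bz,\x)$ and $\rho(\x)=\rho(\bz,\x)$.

The \emph{Brown-Resnick} field with continuous variogram $\gamma$ \citep{KSH} corresponds to $Y=\exp(W-\gamma/2)$, where $W$ is a measurable centred Gaussian field with stationary increments, $W(\bz)=0$ and $\Var(W(\x))=\gamma(\x)$. For a random function $f\ge0$ with $\E\int f=1$, the \emph{mixed moving maxima} (M3) field with shape $f$ is obtained by giving $Y=f(\cdot-\bc)$ the intensity $\mathrm d\bc\,\Prob(\mathrm df)$. A change of density brings it to the form \eqref{eq:spec}, and
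\begin{equation}\label{eq:M3}
\int\chi(\x)\dd\x=\E\iint\min\{f(\x),f(\y)\}\dd\x\dd\y,\qquad
\int\rho(\x)\dd\x=\E\Big[\Big(\int\sqrt f\Big)^2\Big].
\end{equation}
The \emph{Smith} field is the M3 field whose shape is a Gaussian density.

\section{The CLT for functions of max-stable random fields}\label{sec:main}

A \emph{Van Hove sequence} is a sequence of bounded measurable sets $V_n\uparrow\R^d$ such that, for every $r>0$, the $r$-neighbourhood of $\partial V_n$ has measure $o(|V_n|)$. Then $|V_n\cap(V_n-\x)|/|V_n|\to1$ for every $\x$, so that
\begin{equation}\label{eq:VH}
\frac1{|V_n|}\int_{V_n}\int_{V_n}\psi(\y-\x)\dd\x\dd\y\longrightarrow\int_{\R^d}\psi(\x)\dd\x
\end{equation}
whenever $\psi$ is non-negative or integrable. For a field $X$, we set $S_V=\int_V(X(\x)-\E[X(\x)])\dd\x$. As in \citet{KDR}, a stationary square-integrable field $X$ \emph{satisfies the CLT} if its covariance function is absolutely integrable, if $\sigma^2=\int\Cov(X(\bz),X(\x))\dd\x>0$, and if $S_{V_n}/\sqrt{|V_n|}$ converges in distribution to $\mathcal N(0,\sigma^2)$ for every Van Hove sequence.

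Let $\zeta$ be a standard Fr\'echet variable. Functions $F:(0,\infty)\to\R$ are measurable, ``non-constant'' means not almost everywhere constant, and $X=F(Z)$ unless stated otherwise. We introduce
\[
N_\beta(F)=\E\big[F(\zeta)^2\ln^\beta(e+\zeta)\big],\qquad
\kappa(F)=\E\big[F(\zeta)\big(\zeta^{1/2}-2\zeta^{-1/2}\big)\big],
\]
and we denote by $\mathcal M$ the class of non-constant $F$ such that $N_\beta(F)<\infty$ for some $\beta>1$. By H\"older's inequality, $\mathcal M$ contains every non-constant $F$ with $\E[|F(\zeta)|^{2+\delta}]<\infty$ for some $\delta>0$. The number $\kappa(F)$ is finite on $\mathcal M$, and it is non-zero for monotone $F\in\mathcal M$ (see Section \ref{app:prel}).

\subsection{CLT in the general case}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $Z$ be a stationary simple max-stable random field. The following are equivalent.
\begin{enumerate}
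\item[(a)] $\int_{\R^d}\chi(\x)\dd\x<\infty$.
\item[(b)] For every $F\in\mathcal M$, the field $F(Z)$ satisfies the CLT.
\item[(c)] For some $F\in\mathcal M$ with $\kappa(F)\ne0$ and some Van Hove sequence, we have\\ $\liminf_n\Var(S_{V_n})/|V_n|<\infty$.
\item[(d)] For some non-constant monotone $F$ with $\E[|F(\zeta)|]<\infty$, some Van Hove sequence and some constants $b_n$, the sequence $|V_n|^{-1/2}\big(\int_{V_n}F(Z(\x))\dd\x-b_n\big)$ is tight.
\end{enumerate}
In particular, for each $F\in\mathcal M$ with $\kappa(F)\neq0$, the field $F(Z)$ satisfies the CLT if and only if (a) holds, and if and only if its covariance function is integrable.
\end{theorem}

If $\x$ lies in the unit cube at lag $\mathbf h$, then $\chi(\x)$ is at most the cube coefficient used by \citet{KDR}. Hence their hypotheses imply (a) and $F\in\mathcal M$, and Theorem \ref{th:main} contains their Theorem 2.

The proof rests on three results, which do not depend on Theorem \ref{th:main}. The first one bounds individual covariances.

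\begin{proposition}\label{pr:corr}
For any simple max-stable field, the supremum of $\mathrm{Corr}(F_1(Z(\x)),F_2(Z(\y)))$ over all non-constant square-integrable $F_1,F_2$ equals $\rho(\x,\y)$.
\end{proposition}

Since $\rho$ can be as large as $\sqrt\chi$, this does not suffice under (a). The chaos expansion shows, however, that only the first chaos can be that large. After integration in space, it too is controlled by $\chi$. We write $\bar\chi(r)=\sup_\x\int_{\|\y-\x\|>r}\chi(\x,\y)\dd\y$.

\begin{proposition}\label{pr:var}
Let $Z$ be a simple max-stable field and $|V|<\infty$.
\begin{enumerate}
\item[(i)] If $X(\x)=F(\x,Z(\x))$ with $F$ jointly measurable, and $\beta>1$, then
\[
\int_V\int_V|\Cov(X(\x),X(\y))|\dd\x\dd\y\le C_\beta\,\bar\chi(0)\,|V|\,\sup_\x N_\beta(F(\x,\cdot)).
\]
\item[(ii)] If $F\in\mathcal M$ and $\kappa(F)\ne0$, then $\Var(S_V)\ge c_F\int_V\int_V\chi(\x,\y)\dd\x\dd\y$ with $c_F>0$.
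\item[(iii)] If $Z$ is stationary, $F$ is non-constant and $\E[F(\zeta)^2]<\infty$, then, for every Van Hove sequence, $\liminf_n\Var(S_{V_n})/|V_n|>0$.
\end{enumerate}
\end{proposition}

The third result gives asymptotic normality, with no stationarity and no assumption on the shape of the regions. We call a sequence $(\Phi_n)$ of centred variables with bounded variances \emph{asymptotically Gaussian} if $\E[e^{it\Phi_n}]-e^{-t^2\Var(\Phi_n)/2}\to0$ for all $t\in\R$.

\begin{theorem}\label{th:nonst}
Let $Z$ be a simple max-stable field with $\bar\chi(r)\to0$ as $r\to\infty$, and let $X(\x)=F(\x,Z(\x))$ with $F$ jointly measurable. Assume that the variables $F(\x,\zeta)^2\ln^\beta(e+\zeta)$, $\x\in\R^d$, are uniformly integrable for some $\beta>1$. Then, for any sets $V_n$ of finite measure with $|V_n|\to\infty$, the sequence $S_{V_n}/\sqrt{|V_n|}$ is asymptotically Gaussian.
\end{theorem}

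\subsection{CLT in the case $\kappa(F)=0$}

Condition (a) remains sufficient when $\kappa(F)=0$. The next result shows that it is then no longer necessary, and that no other condition on the bivariate distributions can replace it.

\begin{theorem}\label{th:exc}
Let $F$ be non-constant, with $\E[|F(\zeta)|^{2+\delta}]<\infty$ for some $\delta>0$ and $\kappa(F)=0$. There exist two M3 fields $Z$ and $Z'$ with the same bivariate distributions such that:
\begin{enumerate}
\item[(i)] $F(Z')$ satisfies the CLT;
\item[(ii)] for $X=F(Z)$ and a sequence of cubes $V_n\uparrow\R^d$, $S_{V_n}/\sqrt{|V_n|}$ converges in distribution to a non-normal law.
\end{enumerate}
In particular, $F(Z)$ has an integrable covariance and $\sigma^2>0$, and neither field satisfies (a).
\end{theorem}

\subsection{CLT for all square-integrable functions}

\begin{theorem}\label{th:L2}
Let $Z$ be a stationary simple max-stable field. Then $F(Z)$ satisfies the CLT for every non-constant $F$ with $\E[F(\zeta)^2]<\infty$ if and only if
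\begin{equation}\label{eq:rho}
\int_{\R^d}\rho(\x)\dd\x<\infty.
\end{equation}
This holds if $\int\chi(\x)\ln^\beta(e+\|\x\|)\dd\x<\infty$ for some $\beta>1$, and hence if, at infinity, $\chi(\x)=O(\|\x\|^{-d}\ln^{-a}\|\x\|)$ for some $a>2$.
\end{theorem}

The logarithmic exponents in Theorems \ref{th:main} and \ref{th:L2} cannot be lowered.

\begin{proposition}\label{pr:sharp}
(i) There are an M3 field satisfying (a) and a function $F$ with $N_1(F)<\infty$ such that the covariance of $F(Z)$ is not integrable. (ii) There is an M3 field with $\chi(\x)=O(\|\x\|^{-d}\ln^{-2}\|\x\|)$ for which \eqref{eq:rho} fails.
\end{proposition}

\subsection{CLT in the case of the Brown-Resnick and Smith random fields}

For the Brown-Resnick field, $\rho=e^{-\gamma/8}$ and $\chi=2\,\Prob(\mathcal N(0,1)>\sqrt\gamma/2)$. Together with Mills' ratio and \eqref{eq:M3}, this gives the following.

\begin{corollary}
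For the Brown-Resnick field, (a) is equivalent to $\int(1+\gamma)^{-1/2}e^{-\gamma/8}<\infty$, and \eqref{eq:rho} is equivalent to $\int e^{-\gamma/8}<\infty$. The Smith field satisfies \eqref{eq:rho}.
\end{corollary}

Thus every non-constant square-integrable function satisfies the CLT when $\liminf\gamma(\x)/\ln\|\x\|>8d$ at infinity, whereas \citet{KDR} require this ratio to tend to infinity. For $\gamma(\x)=4d\ln(1+\|\x\|^2)$, we have $\chi(\x)=o(\|\x\|^{-d})$ but (a) fails. So the range $b>d$ cannot be enlarged.

\section{Application to risk assessment}\label{sec:app}

Let $Z$ be stationary, and consider the insurance model of \citet{KDR}, in which the cost at $\x$ is $(\ln Z(\x)-v)_+$ for a deductible $v$. This function of $Z(\x)$ is monotone and belongs to $\mathcal M$. By Theorem \ref{th:main}, the loss per surface unit over $V_n$ has Gaussian fluctuations of order $|V_n|^{-1/2}$ under (a). If (a) fails, its fluctuations are not of order $|V_n|^{-1/2}$, whatever the centring. Diversification at the usual rate therefore depends on the pairwise extremal coefficient alone, and not on the deductible.

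A heterogeneous portfolio corresponds to $F(\x,z)=w(\x)(\ln z-v(\x))_+$, where the exposure $w\ge w_0>0$ and the deductible $v\le v_0$ are bounded and measurable. The function $F(\x,z)-w_0(\ln z-v_0)_+$ is non-decreasing in $z$, and non-decreasing functions of $Z$ have non-negative covariances. So Proposition \ref{pr:var}(iii) gives $\liminf\Var(S_{V_n})/|V_n|>0$ along Van Hove sequences. Under (a), Theorem \ref{th:nonst} then shows that $S_{V_n}/\sqrt{\Var(S_{V_n})}$ converges to $\mathcal N(0,1)$.

\section{Conclusion}\label{sec:conc}

The integrability of $2-\theta$ is the exact condition for the CLT for each $F\in\mathcal M$ with $\kappa(F)\ne0$, and the integrability of $\rho$ is the exact condition for the whole square-integrable class. When $\kappa(F)=0$, bivariate distributions do not decide the question. We have not given a criterion for an individual square-integrable function outside $\mathcal M$, and the fields built for Theorem \ref{th:exc} are not sample-continuous. Other normalizations, which are needed when (a) fails, also remain to be studied.

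\appendix
\section{Appendix: Proofs}

\subsection{Preliminaries}\label{app:prel}

Let $\eta$ be the Poisson process of the points $\xi=(s,Y)$ in \eqref{eq:spec}, let $\mu$ be its intensity and set $\tau_\x(\xi)=s/Y(\x)$. Then $1/Z(\x)=\min_{\xi\in\eta}\tau_\x(\xi)$ and $\mu(\tau_\x\le t)=t$. Functions of $\tau_\x$ are given the value $0$ when $\tau_\x=\infty$. For $F$ with $\E[F(\zeta)^2]<\infty$, we define $\tilde F(s)=F(1/s)$,
\[
g(s)=\int_s^\infty(\tilde F(s)-\tilde F(u))e^{-u}\dd u,\qquad G(v)=e^{v/2}g(e^v),\qquad \hat G(t)=\int G(v)e^{-itv}\dd v.
\]

\medskip\noindent\textbf{The kernels.} Let $\tau^{(k)}_\x=\max_{i\le k}\tau_\x(\xi_i)$. In the alternating sum over the subsets of $\{\xi_1,\dots,\xi_k\}$ which defines the $k$th difference, adding a point realizing this maximum to a non-empty subset changes nothing. All terms but two therefore cancel, and
\begin{equation}\label{eq:D}
D_{\xi_1}\cdots D_{\xi_k}F(Z(\x))=(-1)^{k-1}\big(\tilde F(\tau_\x^{(k)})-F(Z(\x))\big)\,\I\{1/Z(\x)>\tau_\x^{(k)}\}.
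\end{equation}
The $k$th kernel of $F(Z(\x))$ is thus $(-1)^{k-1}g(\tau_\x^{(k)})$; compare with \citet{CD}. By \eqref{eq:fock},
\begin{equation}\label{eq:cov}
\Cov(F_1(Z(\x)),F_2(Z(\y)))=\sum_{k\ge1}c_k(\x,\y),\qquad c_k(\x,\y)=\frac1{k!}\int g_1(\tau^{(k)}_\x)g_2(\tau^{(k)}_\y)\dd\mu^k.
\end{equation}
Set $v_k(g)^2=\int_0^\infty g(s)^2s^{k-1}\dd s/(k-1)!$. Since $\mu^k(\tau^{(k)}_\x\le t)=t^k$, we obtain
\begin{equation}\label{eq:iso}
\Var(F(\zeta))=\sum_{k\ge1}v_k(g)^2=\int_0^\infty g(s)^2e^s\dd s.
\end{equation}
The substitution $s=e^v$ gives
\begin{equation}\label{eq:c1}
c_1(\x,\y)=\E\Big[\sqrt{Y(\x)Y(\y)}\int G_1(v-\ln Y(\x))\,G_2(v-\ln Y(\y))\dd v\Big],
\end{equation}
and this identity is valid for arbitrary $g_1,g_2\in L^2(0,\infty)$.

Let $P_\x$ be the orthogonal projection of $L^2(\mu)$ onto the functions of $\tau_\x$. By \eqref{eq:c1} and the Cauchy-Schwarz inequality, $\|P_\x P_\y\|\le\rho(\x,\y)$. Hence $\|P_\x^{\otimes k}P_\y^{\otimes k}\|\le\rho(\x,\y)^k$. As $|g(\tau_\x^{(k)})|$ is in the range of $P_\x^{\otimes k}$,
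\begin{equation}\label{eq:tensor}
\frac1{k!}\int\big|g_1(\tau^{(k)}_\x)g_2(\tau^{(k)}_\y)\big|\dd\mu^k\le\rho(\x,\y)^k\,v_k(g_1)v_k(g_2).
\end{equation}

\medskip\noindent\textbf{Properties of $g$.} By \eqref{eq:iso}, $g\neq0$ if $F$ is non-constant. If $F$ is non-decreasing, then $g\ge0$. We have $|g(s)|\le|\tilde F(s)|e^{-s}+\E[F(\zeta)^2]^{1/2}e^{-s/2}$, whence
\begin{equation}\label{eq:Gbeta}
\int G(v)^2(1+|v|)^\beta\dd v\le C_\beta N_\beta(F).
\end{equation}
For $F\in\mathcal M$, it follows that $G$ is integrable, and Fubini's theorem gives $\hat G(0)=\int g(s)s^{-1/2}\dd s=\kappa(F)$. In particular, $\kappa(F)\ne0$ if $F$ is monotone. Finally, substitution shows that any $g\in L^2$ supported in $(0,1]$ comes from the centred function
\begin{equation}\label{eq:inv}
\tilde F(s)=e^sg(s)-\int_0^sg(u)e^u\dd u.
\end{equation}

\medskip\noindent\textbf{Approximation.} Sums of two independent asymptotically Gaussian sequences are asymptotically Gaussian. Moreover, $(\Phi_n)$ is asymptotically Gaussian if, for every $\epsilon>0$, there is an asymptotically Gaussian $(\Phi_n')$ with $\limsup_n\|\Phi_n-\Phi_n'\|_{L^2}\le\epsilon$. Indeed, both terms in the definition change by at most $|t|\,\|\Phi_n-\Phi'_n\|_{L^2}$.

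\subsection{For Theorem \ref{th:main}}

\begin{proof}
\textbf{Part 1: Equivalence of (a), (b) and (c).}
Assume (a) and let $F\in\mathcal M$. By Proposition \ref{pr:var}(i) and \eqref{eq:VH}, the covariance is absolutely integrable and $\Var(S_{V_n})/|V_n|\to\sigma^2$. Proposition \ref{pr:var}(iii) gives $\sigma^2>0$, and Theorem \ref{th:nonst} yields (b). Taking $F=\I_{(1,\infty)}$ shows that (b) implies (c) and (d). By Proposition \ref{pr:var}(ii) and \eqref{eq:VH}, (c) implies (a). The last assertion follows, since an integrable covariance implies (c). It remains to show that (d) implies (a).

\medskip\noindent\textbf{Part 2: A perturbation of the intensity.}
Assume (d), with $F$ non-decreasing, and choose $0<a<b$ with $\tilde F(a)>\tilde F(b)$. Let $T_n(\eta)=\int_{V_n}F(Z(\x))\dd\x$, $U_n(\xi)=\{\x\in V_n:\tau_\x(\xi)\le a\}$ and $A_n(\xi)=|U_n(\xi)|$, so that $\int A_n\dd\mu=a|V_n|$.

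Take any functions $h_n\ge0$ with $\int h_n^2\dd\mu=1$. Let $\eta_n'$ be a Poisson process with intensity $h_n\mu$, independent of $\eta$, and let $U_n'=\bigcup_{\xi\in\eta_n'}U_n(\xi)$. We claim that
\begin{equation}\label{eq:tight}
|U_n'|/\sqrt{|V_n|}\quad\text{is tight.}
\end{equation}
The law of $\eta+\eta_n'$ has a density with respect to that of $\eta$, with second moment $\exp(\int h_n^2\dd\mu)=e$. This is a direct computation on sets of finite measure, and it extends by $L^2$ martingale convergence. By the Cauchy-Schwarz inequality, $(T_n(\eta+\eta_n')-b_n)/\sqrt{|V_n|}$ is tight, and so is $(T_n(\eta+\eta_n')-T_n(\eta))/\sqrt{|V_n|}$. By monotonicity,
\[
T_n(\eta+\eta_n')-T_n(\eta)\ge(\tilde F(a)-\tilde F(b))\,\big|\{\x\in U_n':1/Z(\x)\ge b\}\big|.
\]
Given $\eta_n'$, the last measure lies in $[0,|U_n'|]$ and has mean $e^{-b}|U_n'|$. So it is at least $e^{-b}|U_n'|/2$ with conditional probability at least $e^{-b}/2$. This proves \eqref{eq:tight}.

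For a weight function $w_n$ with values in $[0,1]$, let $R_n$ be the sum over $\xi\in\eta_n'$ of $w_n(\xi)$ times the measure of the part of $U_n(\xi)$ covered by no other point of $\eta_n'$. The number of points covering a given $\x$ is Poisson, with mean $\int h_n\I\{\tau_\x\le a\}\dd\mu\le\sqrt a$. Hence, using the Mecke formula,
\begin{equation}\label{eq:R}
R_n\le|U_n'|,\qquad R_n\le\sum_{\xi\in\eta_n'}w_n(\xi)A_n(\xi),\qquad\E[R_n]\ge e^{-\sqrt a}\int h_nw_nA_n\dd\mu.
\end{equation}

\medskip\noindent\textbf{Part 3: Two choices of $h_n$.}
First take $h_n^2=A_n/(a|V_n|)$ and $w_n=1$. As $|U_n'|\le|V_n|$, \eqref{eq:tight} gives $\E[|U_n'|]=o(|V_n|)$. By \eqref{eq:R}, $\epsilon_n:=\int(A_n/|V_n|)^{3/2}\dd\mu\to0$.

Now suppose that (a) fails. Choose $K_n\to\infty$ with $K_n^{3/2}\epsilon_n\to0$, and set $M_n=|V_n|^{-1}\int A_n\min\{A_n,K_n\}\dd\mu$. If $B$ is a fixed ball centred at $\bz$ and $K_n\ge|B|$, then
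\[
A_n\min\{A_n,K_n\}\ge\int_{U_n}|U_n\cap(\x+B)|\dd\x.
\]
Since $\mu(\tau_\x\le a,\tau_\y\le a)=a\chi(\x,\y)$, \eqref{eq:VH} gives $\liminf M_n\ge a\int_B\chi$. Hence $M_n\to\infty$. Take
\[
w_n=\min\{1,K_n/A_n\}^{1/2},\qquad h_n=w_nA_n/\sqrt{M_n|V_n|}.
\]
Then $\int h_n^2\dd\mu=1$ and $\int h_n^3\dd\mu\le(K_n/M_n)^{3/2}\epsilon_n\to0$. By \eqref{eq:R},
\[
\E[R_n]\ge e^{-\sqrt a}\sqrt{M_n|V_n|},\qquad\E[R_n^2]\le M_n|V_n|\Big(1+\int h_n^3\dd\mu\Big).
\]
The Paley-Zygmund inequality gives $\Prob(|U_n'|\ge c\sqrt{M_n|V_n|})\ge c$ for large $n$, which contradicts \eqref{eq:tight}.
\end{proof}

\subsection{For Proposition \ref{pr:corr}}

\begin{proof}
The upper bound follows from \eqref{eq:cov}, \eqref{eq:tensor}, \eqref{eq:iso} and $\rho\le1$. Conversely, let $F_L$ be given by \eqref{eq:inv} with $G=\I_{[-2L,-L]}$. By \eqref{eq:iso}, $\Var(F_L(\zeta))\sim L$ as $L\to\infty$. All terms in \eqref{eq:cov} are non-negative, so \eqref{eq:c1} gives
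\[
\Cov(F_L(Z(\x)),F_L(Z(\y)))\ge\E\Big[\sqrt{Y(\x)Y(\y)}\,\big(L-|\ln Y(\x)-\ln Y(\y)|\big)_+\Big].
\]
After division by $L$, the right-hand side tends to $\rho(\x,\y)$.
\end{proof}

\subsection{For Proposition \ref{pr:var}}

\begin{proof}
\textbf{Part 1: Proof of (i).}
Let $g_\x$ and $G_\x$ correspond to $F(\x,\cdot)$, and let $N=\sup_\x N_\beta(F(\x,\cdot))$. By \eqref{eq:tensor}, \eqref{eq:iso} and \eqref{eq:chirho}, we have $\sum_{k\ge2}|c_k|\le\rho^2N\le2\chi N$, which is enough for these terms. For $j\in\mathbb Z$, set
\[
H_j=\int_V|g_\x(\tau_\x)|\,\I\{e^j\le\tau_\x<e^{j+1}\}\dd\x,\qquad n_j(\x)^2=\int_j^{j+1}G_\x(v)^2\dd v.
\]
We apply \eqref{eq:c1} to the functions $|G_\x|\I_{[j,j+1)}$. The inner integral is at most $n_j(\x)n_j(\y)$. It vanishes unless $|\ln Y(\x)-\ln Y(\y)|<1$, and in that case $\sqrt{Y(\x)Y(\y)}\le\sqrt e\min\{Y(\x),Y(\y)\}$. Therefore
\[
\int H_j^2\dd\mu\le\sqrt e\int_V\int_V\chi(\x,\y)n_j(\x)n_j(\y)\dd\x\dd\y\le\sqrt e\,\bar\chi(0)\int_Vn_j(\x)^2\dd\x.
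\]
As $\beta>1$, the Cauchy-Schwarz inequality in $j$ and \eqref{eq:Gbeta} yield
\[
\int_V\int_V|c_1|\le\int\Big(\sum_jH_j\Big)^2\dd\mu\le C\sum_j(1+|j|)^\beta\int H_j^2\dd\mu\le C\bar\chi(0)|V|N.
\]

\medskip\noindent\textbf{Part 2: Proof of (ii).}
Let $\Psi(s)=\int_Vg(s/Y(\x))\dd\x$ be the first kernel of $S_V$. By \eqref{eq:fock},
\begin{equation}\label{eq:first}
\Var(S_V)\ge\E\big[\|\Psi\|_2^2\big],
\end{equation}
the norm being that of $L^2(0,\infty)$. We have $e^{v/2}\Psi(e^v)=\int_V\sqrt{Y(\x)}\,G(v-\ln Y(\x))\dd\x$, so Plancherel's theorem gives
\[
\|\Psi\|_2^2=\frac1{2\pi}\int|\hat G(t)|^2\,\Big|\int_VY(\x)^{1/2-it}\dd\x\Big|^2\dd t.
\]
Since $\hat G$ is continuous and $\hat G(0)\ne0$, we have $|\hat G(t)|^2\ge c(1-|t|/\epsilon)_+^2$ for some $c,\epsilon>0$. Moreover,
\[
\int(1-|t|/\epsilon)_+^2e^{itu}\dd t=\frac{4\epsilon(\epsilon u-\sin\epsilon u)}{(\epsilon u)^3}\ge ce^{-|u|/2},\qquad u\in\R.
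\]
We expand the square and use $\sqrt{ab}\,e^{-|\ln(a/b)|/2}=\min\{a,b\}$. This gives $\|\Psi\|_2^2\ge c\int_V\int_V\min\{Y(\x),Y(\y)\}\dd\x\dd\y$, and (ii) follows.

\medskip\noindent\textbf{Part 3: Proof of (iii).}
By \eqref{eq:iso}, $m(z)=\int_0^\infty g(s)s^{z-1}\dd s$ is holomorphic for $\mathrm{Re}\,z>1/2$. It is not identically zero, by injectivity of the Fourier transform on the line $\mathrm{Re}\,z=1$. So we can fix $p\in(1/2,1)$ with $m(p)\ne0$. For every $R>0$,
\[
|m(p)|\int_VY^p=\Big|\int_0^\infty\Psi(s)s^{p-1}\dd s\Big|\le CR^{p-1/2}\|\Psi\|_2+R^{p-1}\|\Psi\|_1,
\]
and $\|\Psi\|_1\le\|g\|_1\int_VY$. We optimize over $R$ and set $q=1/p-1\in(0,1)$, which gives
\[
\Big(\int_VY^p\Big)^{1/p}\le C\Big(\int_VY\Big)^{1-q}\|\Psi\|_2^{2q}.
\]
By H\"older's inequality and \eqref{eq:first}, the right-hand side has expectation at most $C|V|^{1-q}\Var(S_V)^q$.

For the left-hand side, let $Q=[-1/2,1/2]^d$. Using $p(1+q)=1$, and then $t^p\ge\min\{t,1\}$ and $u^q\ge u$ for $u\in[0,1]$, we obtain
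\begin{align*}
\Big(\int_VY^p\Big)^{1/p}&=\int_{V\cap\{Y>0\}}Y(\x)\Big(\int_V\frac{Y(\y)^p}{Y(\x)^p}\dd\y\Big)^q\dd\x\\
&\ge\int_V\int_{V\cap(\x+Q)}\min\{Y(\x),Y(\y)\}\dd\y\dd\x.
\end{align*}
By \eqref{eq:VH}, $\liminf(\Var(S_{V_n})/|V_n|)^q\ge c\int_Q\chi$. This is positive. Indeed, for a small cube $Q'$, we have $\int_{Q'}Y>0$ with positive probability, so that $\int_{Q'}\int_{Q'}\chi(\x,\y)\dd\x\dd\y>0$.
\end{proof}

\subsection{For Theorem \ref{th:nonst}}

\begin{proof}
As $\chi\le1$, the assumption implies $\bar\chi(0)<\infty$, and Proposition \ref{pr:var}(i) shows that the variances are bounded. By uniform integrability, $\sup_\x N_\beta(F(\x,\cdot)\I\{|F(\x,\cdot)|>M\})\to0$ as $M\to\infty$. By Proposition \ref{pr:var}(i) and approximation, we may thus assume that $F$ is bounded, say $|F|\le1/2$.

Write $V=V_n$, $a_\x=e^{-\tau_\x/8}$, $A=\int_Va_\x\dd\x$ and $A_2(\xi,\xi')=\int_Va_\x(\xi)a_\x(\xi')\dd\x$. By \eqref{eq:D} and Minkowski's inequality,
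\begin{equation}\label{eq:Dbounds}
\|D_\xi S_V\|_{L^4}\le A(\xi),\qquad\|D_\xi D_{\xi'}S_V\|_{L^4}\le A_2(\xi,\xi')\le A(\xi).
\end{equation}
Integration in $s$ gives $\int a_\x a_\y\dd\mu=8\,\E[(1/Y(\x)+1/Y(\y))^{-1}]\le8\chi(\x,\y)$. Consequently,
\begin{equation}\label{eq:A}
\int A^2\dd\mu\le8\bar\chi(0)|V|,\qquad\int A(\xi)A_2(\xi,\xi')\,\mu(\mathrm d\xi)\le8\bar\chi(0)A(\xi').
\end{equation}

Fix $r>0$, let $L$ be twice the volume of a ball of radius $r$, and let $B=\{A\le L\}$. On $B^c$, we have $A\le2\int_Va_\y\I\{\|\y-\x\|>r\}\dd\y$ for every $\x$. Multiplying by $a_\x$ and integrating, we deduce from \eqref{eq:poinc} that
\[
\E[(S_V-S_V^B)^2]\le\int_{B^c}A^2\dd\mu\le16\,\bar\chi(r)|V|.
\]
Since $r$ is arbitrary, it suffices to show that $S_V^B/\sqrt{|V|}$ is asymptotically Gaussian.

The differences of $S_V^B$ are conditional expectations of those of $S_V$ at points of $B$, and they vanish elsewhere. So Theorem \ref{th:LPS} applies with $d_1=A\I_B$ and $d_2=A_2$. By \eqref{eq:Dbounds} and \eqref{eq:A},
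\[
\Gamma_1+\Gamma_2\le C\bar\chi(0)^3|V|,\qquad\Gamma_3\le8L\bar\chi(0)|V|.
\]
Along a subsequence where $\Var(S_V^B)/|V|$ has a positive limit, the Wasserstein distance is thus $O(|V|^{-1/2})$. Along a subsequence where the limit is zero, $S_V^B/\sqrt{|V|}\to0$ in $L^2$. This completes the proof.
\end{proof}

\subsection{For Theorem \ref{th:exc}}

The idea is to superpose storms of all dyadic sizes, whose first kernels resemble Haar wavelets, so that their covariances telescope. Making the storms rarer and denser leaves the bivariate distributions unchanged but affects the limit.

\begin{proof}
We may assume $\delta\le1$, and we set $r=2+\delta$. Then $g\in L^r$, $G\ne0$, $\hat G(0)=0$ and, by \eqref{eq:Gbeta} with $\beta=4$, $\int(1+|v|)|G(v)|\dd v<\infty$.

\medskip\noindent\textbf{Part 1: Profiles.}
Let $L_j=j^{2/3}$ and $\Lambda_j(u)=(1-|u|/L_j)_+$. By Minkowski's inequality, for every real $t$,
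\[
\|G*(e^{it\cdot}\Lambda_j)-\hat G(t)e^{it\cdot}\Lambda_j\|_2\le\|\Lambda_j'\|_2\int|vG(v)|\dd v=O(L_j^{-1/2}).
\]
Fix $t_0\ne0$ with $\hat G(t_0)\ne0$. Then $\|G*\Lambda_j\|_2^2=O(1/L_j)$, while $\|G*(\Lambda_j\cos(t_0\cdot))\|_2^2$ is of exact order $L_j$. We define
\[
(\omega_j,\varphi_j)=\begin{cases}(2a\Lambda_j,\ a\I_{[0,1]})&\text{if $j$ is a perfect square,}\\(a_j\Lambda_j,\ a_j\Lambda_j\cos(t_0\cdot))&\text{otherwise,}\end{cases}
\]
where $a,a_j>0$ are such that $\|G*\varphi_j\|_2=1$. Then $\|G*\omega_j\|_2^2$ is $O(j^{-2/3})$ for squares and $O(j^{-4/3})$ otherwise. So, for $j_0$ large and $j\ge j_0$,
\begin{equation}\label{eq:prof}
|\varphi_j|\le\omega_j\le C\I_{[-L_j,L_j]},\qquad\|G*\varphi_j\|_2=1,\qquad\sum_{j\ge j_0}\|G*\omega_j\|_2^2<\infty.
\end{equation}

\medskip\noindent\textbf{Part 2: The two fields.}
Let $\alpha\in\{1/2,3/4\}$, $q_j=2^{-\alpha jd}$ and $\lambda_j=2^{-2jd}q_j^{-2}$. Cut $Q_j=[0,2^{j+1})^d$ into $2^d$ blocks of side $2^j$. Give the sign $+$ to a uniformly chosen half of the blocks and the sign $-$ to the others. Let $\varepsilon(\y)$ be the sign at $\y$, with $\varepsilon=0$ outside $Q_j$.

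Given the signs, let $W_j$ vanish outside $Q_j$ and take independent constant values on the unit cells of $Q_j$. On a cell with sign $\pm$, the variable $\ln W_j$ has the defective density
\[
q_je^{-u/2}(\omega_j(u)\pm\varphi_j(u)),
\]
and $W_j=0$ with the remaining probability. By \eqref{eq:prof}, the total mass of this density is at most $q_j2^{o(j)}$, and $p_j:=\lambda_j\E\int W_j\le2^{-(1-\alpha)jd+o(j)}$. We take $j_0$ so large that, for both values of $\alpha$, these masses are at most $1$ and $\sum_{j\ge j_0}p_j<1$. We add a type $0$, with $W_0=\I_{[0,1)^d}$ and $\lambda_0=p_0=1-\sum_{j\ge j_0}p_j$.

Points of type $j$ have intensity $\lambda_j\dd s\dd\bc\,\Prob(\mathrm d\varepsilon,\mathrm dW_j)$, and $\tau_\x=s/W_j(\x-\bc)$. This defines the M3 field whose shape is $\lambda_jW_j/p_j$ with probability $p_j$. We call it $Z$ for $\alpha=1/2$ and $Z'$ for $\alpha=3/4$.

Let $H$ be a function on $[0,\infty)^2$, homogeneous of degree one, with $|H(a,b)|\le C\sqrt{ab}$. Set
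\[
[\varphi]=\iint H(e^u,e^{u'})e^{-(u+u')/2}\varphi(u)\varphi(u')\dd u\dd u',
\]
so that $[\omega_j]$ and $[\varphi_j]$ are $O(j^2)$. Let $\Delta(\x)=\prod_i(1-|x_i|)_+$ and $\psi_j(\x)=2^{-jd}\Delta(2^{-j}\x)$, which is a probability density. We compute $\E[H(Y(\bz),Y(\x))]=\sum_j\lambda_j\E\int H(W_j(\y),W_j(\y+\x))\dd\y$.

The proportions of $\y\in Q_j$ for which $\y+\x$ is in the same cell, in the same block and in $Q_j$ are $\Delta(\x)$, $\Delta(2^{-j}\x)$ and $\Delta(2^{-j-1}\x)$, respectively. Pairs in the same cell contribute $\sum_jp_jH(1,1)\Delta(\x)=H(1,1)\Delta(\x)$ in total. For a pair in distinct cells of $Q_j$, the expectation is $q_j^2([\omega_j]+[\varphi_j]\E[\varepsilon(\y)\varepsilon(\y+\x)])$. The correlation of the signs is $1$ within a block and $-1/(2^d-1)$ across blocks. As $\lambda_jq_j^2|Q_j|=2^{d-jd}$, we obtain
\begin{equation}\label{eq:biv}
\E[H(Y(\bz),Y(\x))]=b_H\Delta(\x)+4^d\sum_{j\ge j_0}\Big([\omega_j]\psi_{j+1}(\x)+\frac{[\varphi_j]}{2^d-1}(\psi_j-\psi_{j+1})(\x)\Big),
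\end{equation}
where $b_H=H(1,1)-\sum_{j\ge j_0}2^{d-jd}([\omega_j]+[\varphi_j])$. This does not depend on $\alpha$.

We use \eqref{eq:biv} three times. The choice $H(a,b)=\min\{sa,tb\}$ shows that $Z$ and $Z'$ have the same bivariate distributions. The choice $H(a,b)=\sqrt{ab}$ shows that $\rho\in L^2(\R^d)$, because $\|\psi_j\|_2\le2^{-jd/2}$. For $H(a,b)=\int g(s/a)g(s/b)\dd s$, the left-hand side is $c_1(\bz,\x)$ and $[\varphi]=\|G*\varphi\|_2^2$. By \eqref{eq:prof}, the terms in $\varphi_j$ telescope and $c_1(\bz,\cdot)$ is integrable. Since $\sum_{k\ge2}|c_k|\le C\rho^2$ by \eqref{eq:tensor}, the covariance is integrable. Proposition \ref{pr:var}(iii) gives $\sigma^2>0$.

\medskip\noindent\textbf{Part 3: A decomposition.}
Let $J$ be a set of types which are all at least $m\ge j_0$, identified with the corresponding set of points. Let $h_V=\int_Vg(\tau_\x)\dd\x$ be the first kernel of $S_V$. Its average over the cell values, for a point of type $j$ with given $s$, $\bc$ and $\varepsilon$, is
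\begin{equation}\label{eq:hbar}
\bar h_V=\frac{q_j}{\sqrt s}\Big((G*\omega_j)(\ln s)\,|V\cap(\bc+Q_j)|+(G*\varphi_j)(\ln s)\int_V\varepsilon(\x-\bc)\dd\x\Big).
\end{equation}
We claim that, for some $e_m\to0$ which depends neither on $V$ nor on $J$,
\begin{equation}\label{eq:dec}
\E\big[(S_V-S_V^{J^c}-I_1(\bar h_V\I_J))^2\big]\le e_m|V|.
\end{equation}
Indeed, distinct cells are conditionally independent, so $\int_J(h_V-\bar h_V)^2\dd\mu\le\|g\|_2^2|V|\sum_{j\ge m}p_j$. The chaoses of order $k\ge2$ contribute at most $|V|$ times
\[
\int_{\R^d}\sum_{k\ge2}\frac1{k!}\int\big|g(\tau_\bz^{(k)})g(\tau_\x^{(k)})\big|\,\I\{\text{some $\xi_i$ has type}\ge m\}\dd\mu^k\dd\x.
\]
Without the indicator, this is at most $C\int\rho^2<\infty$ by \eqref{eq:tensor}. So it tends to $0$ by dominated convergence, which proves \eqref{eq:dec}. Note that $S_V^{J^c}$ and $I_1(\bar h_V\I_J)$ are independent, with variances $O(|V|)$.

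\medskip\noindent\textbf{Part 4: Proof of (i).}
Let $\alpha=3/4$ and $J=\{j\ge m\}$. The types below $m$ generate a field $pZ_m$, where $p=\sum_{j<m}p_j$ and $Z_m$ is a stationary simple max-stable field whose coefficient $\chi$ has compact support. The variable $S_V^{J^c}$ is the centred integral of $F_m(Z_m)$, where $F_m(z)=\E[F(\max\{pz,(1-p)\zeta\})]$. By Jensen's inequality, $\E[|F_m(\zeta)|^r]<\infty$. So $S_{V_n}^{J^c}/\sqrt{|V_n|}$ is asymptotically Gaussian by Theorem \ref{th:nonst}.

For $\varphi\in\{\omega_j,\varphi_j\}$, we have $s^{-1/2}(G*\varphi)(\ln s)=\int g(se^{-u})e^{-u/2}\varphi(u)\dd u$. By Minkowski's inequality and \eqref{eq:prof}, its norm in $L^r(\mathrm ds)$ is at most $2^{o(j)}$. Also, $|V\cap(\bc+Q_j)|$ is bounded by $|Q_j|$ and by $|V|^{1/3}|Q_j|^{2/3}$, and its integral in $\bc$ is $|V||Q_j|$. Therefore
\[
\int_J|\bar h_V|^r\dd\mu\le\sum_{j\ge j_0}2^{o(j)}\lambda_jq_j^2|Q_j|^2|V|\big(q_j|V|^{1/3}|Q_j|^{2/3}\big)^\delta\le|V|^{1+\delta/3}\sum_{j\ge j_0}2^{-jd\delta/12+o(j)},
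\]
which is $o(|V|^{r/2})$. Since $\ln\E[e^{iI_1(h)}]=-\frac12\int h^2\dd\mu+O(\int|h|^r\dd\mu)$, the sequence $I_1(\bar h_{V_n}\I_J)/\sqrt{|V_n|}$ is asymptotically Gaussian. By \eqref{eq:dec} and approximation, so is $S_{V_n}/\sqrt{|V_n|}$. With Part 2, this proves (i).

\medskip\noindent\textbf{Part 5: Proof of (ii).}
Let $\alpha=1/2$. Let $n\to\infty$ along the perfect squares, with $V_n=[-2^n,2^n]^d$, $J=\{n\}$ and $m=n$. The first term in \eqref{eq:hbar} has squared norm at most $4^d|V_n|\,\|G*\omega_n\|_2^2=o(|V_n|)$ in $L^2(\mu)$. In the second term, we substitute $\bc=2^n\bc'$, which turns the intensity $\lambda_n\dd s\dd\bc$ into $\mathrm ds\dd\bc'$. After division by $\sqrt{|V_n|}$, this term becomes
\[
2^{-d/2}s^{-1/2}\,(G*a\I_{[0,1]})(\ln s)\int_{[-1,1]^d}\varepsilon(2^n(\x'-\bc'))\dd\x'.
\]
The law of $\varepsilon(2^n\cdot)$ does not depend on $n$. So the compensated Poisson integral of this non-zero function has a fixed infinitely divisible law $\Pi$ with non-zero L\'evy measure. In particular, $\Pi$ is not normal.

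Along a further subsequence, $S_{V_n}^{J^c}/\sqrt{|V_n|}$ converges to some law $\Pi'$. By \eqref{eq:dec}, $S_{V_n}/\sqrt{|V_n|}$ converges to $\Pi*\Pi'$, which is not normal by Cram\'er's decomposition theorem. Finally, Theorem \ref{th:main} shows that (a) fails for $Z$, and hence for $Z'$.
\end{proof}

\subsection{For Theorem \ref{th:L2}}

\begin{proof}
Assume \eqref{eq:rho}. By Proposition \ref{pr:corr}, the covariance of $F(Z)$ is integrable and $\Var(S_V)\le|V|\,\E[F(\zeta)^2]\int\rho$. Since $\chi\le\rho$, Theorem \ref{th:nonst} applies to bounded functions, and approximation extends its conclusion to all square-integrable ones. Proposition \ref{pr:var}(iii) gives $\sigma^2>0$.

Conversely, assume that the CLT holds for all non-constant square-integrable $F$. The bounded linear maps $F\mapsto S_{V_n}/\sqrt{|V_n|}$ between $L^2$ spaces are then pointwise bounded. By the Banach-Steinhaus theorem, $\sigma^2\le C\,\E[F(\zeta)^2]$ for all $F$. We apply this to the centred functions $F_L$ from the proof of Proposition \ref{pr:corr}. Their correlations are non-negative and converge to $\rho$, so Fatou's lemma gives $\int\rho\le C$.

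For the last assertion, let $\ell(t)=\ln^\beta(e+t)$. Let $Y^*$ be the decreasing rearrangement of $Y\I_V$ on $(0,\infty)$, and let $n(u)$ be the measure of $B_u=\{\x\in V:Y(\x)>u\}$. As $1/(1+t\ell(t))$ is integrable, the Cauchy-Schwarz inequality gives
\[
\Big(\int_V\sqrt Y\Big)^2\le C\int_0^\infty Y^*(t)(1+t\ell(t))\dd t\le C\int_0^\infty\big(n(u)+n(u)^2\ell(n(u))\big)\dd u.
\]
At least half of $B_u$ lies outside any ball of volume $n(u)/2$. Hence $n(u)^2\ell(n(u))\le C\int_{B_u}\int_{B_u}\ell(\|\y-\x\|)\dd\x\dd\y$. Integrating in $u$ and taking expectations, we obtain
\[
\int_V\int_V\rho(\x,\y)\dd\x\dd\y\le C|V|+C\int_V\int_V\chi(\x,\y)\ell(\|\y-\x\|)\dd\x\dd\y,
\]
and \eqref{eq:VH} concludes the proof.
\end{proof}

\subsection{For Proposition \ref{pr:sharp}}

\begin{proof}
(i) Let $b_m=1/(m\ln m)$ for $m\ge2$, and let $F$ be given by \eqref{eq:inv} with $G=\sum_mb_m\I_{[-m-1,-m)}$. The integral in \eqref{eq:inv} is bounded and $\sum mb_m^2<\infty$, so $N_1(F)<\infty$. Since $\sum b_m=\infty$, testing on indicators of long intervals shows that convolution with $b$ is unbounded on $\ell^2(\mathbb N)$. By the closed graph theorem, there is a non-negative $a\in\ell^2(\mathbb N)$ with $a*b\notin\ell^2$.

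Take disjoint sets $B_k$ with $|B_k|=a_ke^{k/2}$, and the shape $f=c\sum_ke^{-k}\I_{B_k}$, where $c$ is the normalizing constant. By \eqref{eq:M3}, $\int\chi=c\sum_{k,l}a_ka_le^{-|k-l|/2}<\infty$. All terms in \eqref{eq:cov} are non-negative, and \eqref{eq:c1} gives
\[
\int c_1(\bz,\x)\dd\x=c\int\Big(\sum_ka_kG(v+k)\Big)^2\dd v=c\,\|a*b\|_{\ell^2}^2=\infty.
\]

(ii) Take $f(\x)=c(2+\|\x\|)^{-2d}\ln^{-2}(2+\|\x\|)$. Then $\int\sqrt f=\infty$, so \eqref{eq:rho} fails by \eqref{eq:M3}. On the other hand,
\[
\chi(\x)=\int\min\{f(\y),f(\y+\x)\}\dd\y\le2\int_{\|\y\|\ge\|\x\|/2}f(\y)\dd\y=O(\|\x\|^{-d}\ln^{-2}\|\x\|).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Breuer and Major(1983)]{BM} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.}, 13:425--441.

\bibitem[B\"ucher and Staud(2024)]{BS} B\"ucher, A. and Staud, T. (2024). On the maximal correlation coefficient for the bivariate Marshall Olkin distribution. arXiv:2409.08661.

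\bibitem[Bulinski et al.(2012)]{BST} Bulinski, A., Spodarev, E. and Timmermann, F. (2012). Central limit theorems for the excursion set volumes of weakly dependent random fields. \emph{Bernoulli}, 18:100--118.

\bibitem[Chang and Chen(2024)]{CC} Chang, Y. and Chen, Q. (2024). On the maximal correlation of some stochastic processes. arXiv:2411.17109.

\bibitem[Costac\`eque-Cecchi and Decreusefond(2025)]{CD} Costac\`eque-Cecchi, B. and Decreusefond, L. (2025). Functional analysis of multivariate max-stable distributions. arXiv:2509.02200.

\bibitem[de Haan(1984)]{dH} de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.}, 12:1194--1204.

\bibitem[Dombry and Eyi-Minko(2012)]{DEM} Dombry, C. and Eyi-Minko, F. (2012). Strong mixing properties of max-infinitely divisible random fields. \emph{Stochastic Process. Appl.}, 122:3790--3811.

\bibitem[Gin\'e et al.(1990)]{GHV} Gin\'e, E., Hahn, M.~G. and Vatan, P. (1990). Max-infinitely divisible and max-stable sample continuous processes. \emph{Probab. Theory Related Fields}, 87:139--165.

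\bibitem[Kabluchko et al.(2009)]{KSH} Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37:2042--2065.

\bibitem[Kampf(2016)]{Kampf} Kampf, J. (2016). A central limit theorem for Lebesgue integrals of random fields. arXiv:1601.00513.

\bibitem[Koch(2017)]{Koch17} Koch, E. (2017). Spatial risk measures and applications to max-stable processes. \emph{Extremes}, 20:635--670.

\bibitem[Koch(2019)]{Koch19} Koch, E. (2019). Spatial risk measures and rate of spatial diversification. \emph{Risks}, 7:52.

\bibitem[Koch et al.(2018)]{KDR} Koch, E., Dombry, C. and Robert, C.~Y. (2018). A central limit theorem for functions of stationary max-stable random fields on $\R^d$. arXiv:1801.07152.

\bibitem[Lachi\`eze-Rey(2019)]{LR} Lachi\`eze-Rey, R. (2019). Normal convergence of nonlocalised geometric functionals and shot-noise excursions. \emph{Ann. Appl. Probab.}, 29:2613--2653.

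\bibitem[Last et al.(2016)]{LPS} Last, G., Peccati, G. and Schulte, M. (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields}, 165:667--723.

\bibitem[Last and Penrose(2011)]{LP} Last, G. and Penrose, M.~D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields}, 150:663--690.

\bibitem[Makogin et al.(2021)]{MORS} Makogin, V., Oesting, M., Rapp, A. and Spodarev, E. (2021). Long range dependence for stable random processes. \emph{J. Time Series Anal.}, 42:161--185.

\bibitem[Newman(1980)]{Newman} Newman, C.~M. (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.}, 74:119--128.

\end{thebibliography}

\end{document}
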